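\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{charter}
\usepackage{cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\LP}{\mathrm{Conv}_{\mathrm{lp}}(\R^n)}
\newcommand{\CF}{\mathrm{Conv}(\R^n;\R)}
\newcommand{\conc}{\mathrm{Conc}([0,\infty))}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathrm{D}^2}
\newcommand{\BL}{\mathcal{B}_L}
\newcommand{\ic}{\mathbin{\square}}
\newcommand{\seq}{\xrightarrow{\tau}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\MA}{MA}

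\begin{document}
\title{A Short Proof of the Characterization of\\ Functional Affine Surface Areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ba\^eta classified the upper semicontinuous, equi-affine and dually epi-translation invariant valuations on convex Lipschitz functions with polytopal domain in $\R^n$. A short proof of the full theorem is given. After a constant and a multiple of the volume of the domain are subtracted, such a valuation cannot decrease when a convex function is added to its argument. This monotonicity, together with smoothing and a periodic test function, yields the integral representation in all dimensions at once.
\end{abstract}

\section{Introduction and Statement of the Main Result}

The \emph{affine surface area} of a convex body $K\subset\R^n$ is
\[
\Omega(K)=\int_{\bd K}\kappa(x)^{\frac1{n+1}}\dif\mathcal H^{n-1}(x),
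\]
where $\kappa$ is the generalized Gaussian curvature \cite{SW}. It is unchanged by volume-preserving affine maps, it is upper semicontinuous \cite{Lutwak}, and it is a valuation \cite{Schuett}. Constants and the volume $V_n$ share these properties, and Ludwig and Reitzner proved that there are essentially no other examples.

\begin{teo}[\cite{Ludwig99,LR}]\label{bodies}
For $n\ge2$, the upper semicontinuous, equi-affine invariant valuations on convex bodies in $\R^n$ are precisely the functionals $c_0+c_1V_n+c_2\Omega$ with $c_0,c_1\in\R$ and $c_2\ge0$.
\end{teo}

On spaces of convex functions, continuous valuations were classified by Colesanti, Ludwig and Mussnig (see, for example, \cite{CLM}). Upper semicontinuous valuations were classified by Ba\^eta, first in one variable \cite{Baeta1}, building on \cite{Ludwig00}, and then in every dimension \cite{Baeta}. The setting of \cite{Baeta} is as follows.

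Let $\LP$ consist of the lower semicontinuous convex functions $u:\R^n\to(-\infty,\infty]$ whose domain $\dom u=\{u<\infty\}$ is a non-empty polytope and which are Lipschitz on $\interior(\dom u)$. We write $u_k\seq u$ if $u_k$ epi-converges to $u$ and the Lipschitz constants of $u_k$ on $\interior(\dom u_k)$ are bounded. As in \cite{Baeta}, both Lipschitz conditions are void for functions with lower-dimensional domain. Denote pointwise minimum and maximum by $\wedge$ and $\vee$. A functional $Z:\LP\to\R$ is
\begin{itemize}
\item[(i)] a \emph{valuation} if $Z(u\wedge w)+Z(u\vee w)=Z(u)+Z(w)$ whenever all four functions lie in $\LP$;
\item[(ii)] \emph{equi-affine invariant} if $Z(u\circ\varphi)=Z(u)$ whenever $\varphi$ is a translation or $\varphi\in\SL_n(\R)$;
\item[(iii)] \emph{dually epi-translation invariant} if $Z(u+\ell)=Z(u)$ for all affine $\ell:\R^n\to\R$;
\item[(iv)] \emph{$\tau$-upper semicontinuous} if $u_k\seq u$ implies $\limsup_k Z(u_k)\le Z(u)$.
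\end{itemize}
Let $\conc$ be the class of concave functions $\zeta:[0,\infty)\to[0,\infty)$ with $\zeta(t)\to0$ as $t\to0$ and $\zeta(t)/t\to0$ as $t\to\infty$. Such functions are continuous and non-decreasing. Each defines a \emph{functional affine surface area}
\[
Z_\zeta(u)=\int_{\dom u}\zeta(\det\D u(x))\dif x,
\]
where $\D u$ is the Hessian, which exists almost everywhere. We give a new proof of the following analog of Theorem~\ref{bodies}.

\begin{teo}[Ba\^eta \cite{Baeta}]\label{main}
Let $n\ge1$. The $\tau$-upper semicontinuous, equi-affine and dually epi-translation invariant valuations $Z:\LP\to\R$ are precisely the functionals
\begin{equation}\label{formula}
Z(u)=c_0+c_1V_n(\dom u)+\int_{\dom u}\zeta(\det\D u(x))\dif x
\end{equation}
with $c_0,c_1\in\R$ and $\zeta\in\conc$.
\end{teo}

The proof in \cite{Baeta} follows \cite{LR}. An induction on $n$, starting from the main theorem of \cite{Baeta1}, reduces the problem to valuations that vanish on so-called cylinder functions. These valuations are then shown to be determined by their values on quadratic functions. This step uses Vitali coverings, three separate estimates for convex hulls of epigraphs, and a global approximation assembled from quadratic and cylindrical pieces.

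We keep several ideas from these papers: the reduction to simple non-negative valuations, the tests that show $\zeta\in\conc$, the regularization by a truncated Moreau envelope built from segments, and the placing of many copies of a small piece of a graph on a quadric. Our version of the last idea uses periodic perturbations and blow-up, which are standard in the calculus of variations \cite{Morrey,FM}.

The simplification comes from two inequalities for the reduced valuation. The first is
\[
Z(u+g)\ge Z(u)\qquad\text{for convex $g$ with $\dom g=\dom u$.}
\]
It lets us compare a function with a quadratic one on a small polytope without fitting the quadratic pieces together. The bound $Z\ge Z_\zeta$ then follows by mollification, and the absolute continuity needed for $Z\le Z_\zeta$ takes one line. The second inequality says that adding a segment to the epigraph does not decrease $Z$. In \cite{Baeta} equality is proved by means of cylinder functions, but the inequality suffices, and it follows directly from $Z\ge0$. As a result, we need neither the one-dimensional theorem nor the induction on $n$, and the cylinder functions, Vitali coverings, convex hull estimates and global approximation all disappear. Points with singular Hessian need no separate treatment.

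Section~\ref{background} contains standard facts and an elementary lemma on infimal convolution. Section~\ref{proof} proves the representation \eqref{formula}. The converse, that \eqref{formula} has properties (i)--(iv), is due to Ba\^eta and Ludwig \cite{BL,Baeta1}, and a short proof is included in Appendix~\ref{appendix}. No result of \cite{Baeta,Baeta1,BL,LR} is assumed.

\section{Background}\label{background}

\subsection{Preliminaries}

Put $C=[-1,1]^n$. By a \emph{cube} we mean a set $x+rC$ with $r>0$. For a symmetric positive semidefinite matrix $A$, let $q_A(x)=\frac12\langle x,Ax\rangle$, and let $q=q_{\Id}$. The indicator function $\I_P$ is $0$ on $P$ and $\infty$ elsewhere. A \emph{dissection} of a $d$-dimensional polytope is a decomposition into finitely many $d$-dimensional polytopes with disjoint relative interiors. A valuation is \emph{simple} if it vanishes on all functions whose domain has dimension less than $n$.

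Let $\CF$ be the set of finite convex functions on $\R^n$. A lower semicontinuous convex function is continuous along each segment in its domain. Thus a function in $\LP$ with $n$-dimensional domain $P$ is Lipschitz on all of $P$, and so it has the form $v+\I_P$ with $v\in\CF$.

We call $v$ \emph{twice differentiable} at $x$ if $v(y)=T(y)+o(\|y-x\|^2)$ for a polynomial $T$ of degree at most two, and then $\D v(x)$ is the Hessian of $T$. By Aleksandrov's theorem \cite{Aleksandrov}, a convex function has this property almost everywhere in its domain.

Recall that $u_k$ \emph{epi-converges} to $u$ if, for every $x$, we have $\liminf_k u_k(x_k)\ge u(x)$ for all sequences $x_k\to x$, and $u_k(x_k)\to u(x)$ for at least one of them. In $\LP$ this holds if $u_k$ increases pointwise to $u$, and also if all domains coincide and the convergence is uniform there. Conversely, epi-convergence of convex functions implies uniform convergence on compact subsets of $\interior(\dom u)$ (see \cite[Proposition~7.4 and Theorem~7.17]{RW}). A locally uniformly convergent sequence in $\CF$ is equi-Lipschitz on bounded sets. Hence, for every polytope $P$,
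\begin{equation}\label{local}
v_k\to v\ \text{ locally uniformly in }\CF\quad\Longrightarrow\quad v_k+\I_P\seq v+\I_P .
\end{equation}

\subsection{Monge--Amp\`ere Measure}

For a convex function $v$ on an open convex set $U$ and a Borel set $E\subset U$, let $\MA(v;E)=V_n(\partial v(E))$, where $\partial v$ is the subdifferential. The following classical facts are used only in the appendix.

\begin{teo}[see {\cite[Section~2]{TW08}}]\label{MA}
The set function $\MA(v;\cdot)$ is a Radon measure on $U$ whose absolutely continuous part has density $\det\D v$. If convex functions $v_k$ converge to $v$ locally uniformly on $U$, then $\limsup_k\MA(v_k;E)\le\MA(v;E)$ for every compact $E\subset U$.
\end{teo}

\subsection{Infimal Convolution}

The \emph{infimal convolution} of $u$ and $g$ is $(u\ic g)(x)=\inf\{u(y)+g(z)\mid y+z=x\}$. For $u,g\in\LP$ the infimum is attained, so $\epi(u\ic g)=\epi u+\epi g$, where $\epi$ denotes the epigraph.

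We apply this operation only on \emph{boxes}, that is, products of $n$ compact intervals, some of which may be points. For $L>0$, let $\BL\subset\LP$ be the set of convex functions $u$ whose domain is a box on which $|u(x)-u(x')|\le L\sum_i|x_i-x_i'|$. For $u\in\BL$ and $\lambda>0$, set
\begin{equation}\label{envelope}
u_\lambda=u\ic\bigl(\lambda q+\I_{(L/\lambda)C}\bigr).
\end{equation}

\begin{lema}\label{boxes}
Let $u\in\BL$ have domain $R$.
\begin{itemize}
\item[(a)] If $g\in\BL$, then $u\ic g\in\BL$.
\item[(b)] We have $u_\lambda\in\BL$, and $u_\lambda\seq u$ as $\lambda\to\infty$.
\item[(c)] We have $u_\lambda=v+\I_{R+(L/\lambda)C}$ for some $v\in\CF$ such that $\lambda q-v$ is convex.
\end{itemize}
\end{lema}

\begin{proof}
(a) The function $u\ic g$ is convex, and its domain is the box $R+\dom g$. Let $x,x'$ lie in this box, and let $x=y+z$ attain the infimum at $x$. Working in one coordinate at a time, we can write $x'=y'+z'$ with $y'\in R$ and $z'\in\dom g$ so that $|y_i'-y_i|+|z_i'-z_i|=|x_i'-x_i|$ for all $i$. Hence $(u\ic g)(x')\le(u\ic g)(x)+L\sum_i|x_i'-x_i|$.

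(b) The second function in \eqref{envelope} lies in $\BL$ and increases with $\lambda$, so the same is true of $u_\lambda$. On $R$ we have $u-nL^2/\lambda\le u_\lambda\le u$, and for $x\notin R$ we have $u_\lambda(x)=\infty$ when $\lambda$ is large. Thus $u_\lambda$ increases pointwise to $u$.

(c) Let $v=u\ic\lambda q\in\CF$. Then
\[
\lambda q(x)-v(x)=\max_{y\in R}\bigl(\lambda\langle x,y\rangle-\lambda q(y)-u(y)\bigr)
\]
is convex. Let $x\in R+(L/\lambda)C$, and let $y\in R$ minimize $u(y)+\lambda q(x-y)$. If $|x_i-y_i|>L/\lambda$ for some $i$, then $y_i$ can be moved towards $x_i$ without leaving $R$. This raises $u(y)$ at rate at most $L$ and lowers $\lambda q(x-y)$ at rate greater than $L$, contradicting minimality. So $x-y\in(L/\lambda)C$, which gives $v(x)=u_\lambda(x)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Call a functional on $\LP$ \emph{admissible} if it has properties (i)--(iv). We start with the monotonicity on which the proof rests.

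\begin{lema}\label{monotone}
Let $1\le d\le n$, and let $Z$ be admissible and vanish on all functions whose domain has dimension less than $d$. Let $u,g\in\LP$ have the same $d$-dimensional domain $P$. Then
\begin{itemize}
\item[(a)] $Z(u)=\sum_iZ(u+\I_{P_i})$ for every dissection $P_1,\dots,P_m$ of $P$;
\item[(b)] $Z(u+g)\ge Z(u)$.
\end{itemize}
\end{lema}

\begin{proof}
(a) If a hyperplane cuts $P$ into $P_1$ and $P_2$, then the minimum of $u+\I_{P_1}$ and $u+\I_{P_2}$ is $u$, and $Z$ vanishes on their maximum. This gives (a) for a single cut. In general, cut successively along the affine hulls of all facets of all $P_i$. Both sides then become the same sum over the resulting cells.

(b) Choose affine functions supporting $g$ at a dense sequence of relative interior points of $P$, and let $g_k$ be the maximum of the first $k$ of them. There is a dissection of $P$ into polytopes on which $g_k$ is affine, so $Z(u+g_k)=Z(u)$ by (a) and (iii). The function $\sup_kg_k$ is convex and lower semicontinuous. By continuity it equals $g$ on the relative interior of $P$, and hence on $P$. Thus $u+g_k$ increases to $u+g$. If $d=n$, the slopes of $g_k$ are bounded by the Lipschitz constant of $g$, and if $d<n$ no bound is required. Therefore $u+g_k\seq u+g$, and (iv) gives the claim.
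\end{proof}

From here through Proposition~\ref{representation}, we assume that
\begin{equation}\label{standing}
\text{$Z$ is admissible and simple, and $Z(\I_P)=0$ for every polytope $P$.}
\end{equation}
Taking $u=\I_P$ in Lemma~\ref{monotone}(b) shows that $Z\ge0$. For $v\in\CF$ and an $n$-dimensional polytope $P$, write $Z(v;P)=Z(v+\I_P)$, and similarly for $Z_\zeta$. By Lemma~\ref{monotone}(b), for $v,w\in\CF$,
\begin{equation}\label{compare}
Z(v;P)\le Z(w;P)\qquad\text{if $w-v$ is convex on $P$.}
\end{equation}
Finitely many $n$-dimensional polytopes $P_i\subset P$ with disjoint interiors can be completed to a dissection of $P$. Since $Z\ge0$, they satisfy
\begin{equation}\label{packing}
\sum\nolimits_iZ(v;P_i)\le Z(v;P).
\end{equation}

The function $\zeta$ is read off from quadratic forms.

\begin{lema}\label{quadratic}
There is $\zeta\in\conc$ such that $Z(q_A;P)=\zeta(\det A)V_n(P)$ for all positive semidefinite $A$ and all $n$-dimensional polytopes $P$.
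\end{lema}

\begin{proof}
Put $f(A)=Z(q_A;[0,1]^n)\ge0$. A translation changes $q_A$ by an affine function, so $Z(q_A;\cdot)$ is translation invariant. By additivity it equals $f(A)m^{-n}$ on cubes of side $1/m$. Dissect $P$ by a grid of such cubes. By \eqref{packing}, each incomplete cube contributes between $0$ and $f(A)m^{-n}$. Letting $m\to\infty$ gives $Z(q_A;P)=f(A)V_n(P)$.

Define $\zeta(t)=f(t^{1/n}\Id)$. Then $\zeta(0)=0$, and $\zeta(t)\to0$ as $t\to0$ by \eqref{local} and (iv). If $\det A>0$, then $q_A=(\det A)^{1/n}q\circ\varphi$ for some $\varphi\in\SL_n(\R)$, so $f(A)=\zeta(\det A)$. This also holds if $\det A=0$, because \eqref{compare} gives $0\le f(A)\le\zeta(\det(A+\varepsilon\Id))\to0$ as $\varepsilon\to0$.

To prove concavity, write $A_t=\diag(t,1,\dots,1)$, and let $r=\alpha s+(1-\alpha)t$ with $s,t\ge0$ and $0<\alpha<1$. Define $\phi_k\in C^1(\R)$ by $\phi_k(0)=\phi_k'(0)=0$ and, for $j\in\mathbb Z$,
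\[
\phi_k''=s\ \text{ on }\bigl(\tfrac jk,\tfrac{j+\alpha}k\bigr),\qquad \phi_k''=t\ \text{ on }\bigl(\tfrac{j+\alpha}k,\tfrac{j+1}k\bigr).
\]
The convex functions $v_k(x)=\phi_k(x_1)+\frac12\sum_{i\ge2}x_i^2$ converge locally uniformly to $q_{A_r}$. On alternate slabs they equal $q_{A_s}$ and $q_{A_t}$, up to affine functions. Hence
\[
\zeta(r)\ge\limsup_{k\to\infty}Z(v_k;[0,1]^n)=\alpha\zeta(s)+(1-\alpha)\zeta(t).
\]

Finally, let $P_t=[0,1/t]\times[0,1]^{n-1}$ for $t\ge1$. On $P_t$ we have $\|\nabla q_{A_t}\|\le\sqrt n$ and $|q_{A_t}-q|\le1/t$. So $q_{A_t}+\I_{P_t}\seq q+\I_{\{0\}\times[0,1]^{n-1}}$ as $t\to\infty$. Since $Z$ is simple, (iv) gives $\zeta(t)/t=Z(q_{A_t};P_t)\to0$.
\end{proof}

We now show that $Z=Z_\zeta$, beginning with the lower bound.

\begin{lema}\label{lower}
For $v\in\CF$ and every $n$-dimensional polytope $P$, we have $Z(v;P)\ge Z_\zeta(v;P)$.
\end{lema}

\begin{proof}
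Let $v_\varepsilon=v*\rho_\varepsilon$, where $\rho_\varepsilon\ge0$ is a standard mollifier supported in the ball of radius $\varepsilon$. Then $v_\varepsilon$ is smooth and convex. Dissect $P$ into polytopes $P_i$ on each of which $\D v_\varepsilon$ varies by at most $\varepsilon$ in operator norm. If $x\in P_i$ and $A=\D v_\varepsilon(x)$, then $v_\varepsilon+\varepsilon q-q_A$ is convex on $P_i$. By \eqref{compare} and Lemma~\ref{quadratic},
\[
Z(v_\varepsilon+\varepsilon q;P_i)\ge\zeta(\det\D v_\varepsilon(x))\,V_n(P_i).
\]
Averaging over $x\in P_i$ and summing over $i$ gives $Z(v_\varepsilon+\varepsilon q;P)\ge Z_\zeta(v_\varepsilon;P)$.

If $v$ is twice differentiable at $x$, with Taylor polynomial $T$, then
\[
\D v_\varepsilon(x)-\D v(x)=\bigl((v-T)*\D\rho_\varepsilon\bigr)(x)=o(\varepsilon^2)\,O(\varepsilon^{-2})\to0 .
\]
Since $v_\varepsilon+\varepsilon q\to v$ locally uniformly, (iv) and Fatou's lemma yield
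\[
Z(v;P)\ge\limsup_{\varepsilon\to0}Z(v_\varepsilon+\varepsilon q;P)\ge\liminf_{\varepsilon\to0}Z_\zeta(v_\varepsilon;P)\ge Z_\zeta(v;P).\qedhere
\]
\end{proof}

The upper bound is first proved at a single point.

\begin{lema}\label{density}
Let $v\in\CF$ be twice differentiable at $x$, and let $Q_k=x_k+r_kC$ be cubes containing $x$ with $r_k\to0$. Then
\[
\limsup_{k\to\infty}\frac{Z(v;Q_k)}{V_n(Q_k)}\le\zeta(\det\D v(x)).
\]
\end{lema}

\begin{proof}
Fix $\varepsilon>0$, and put $\theta=1+\varepsilon$ and $B=\D v(x)+\varepsilon\Id$. Choose a smooth function $\psi$ on $\R^n$ such that
\[
\psi>0\ \text{ on }C,\qquad\psi<0\ \text{ on }\bd(\theta C),\qquad\varepsilon q+\psi\ \text{ is convex}.
\]
A small positive multiple of $\chi-\frac12$ will do, where $\chi$ is smooth, equals $1$ on $C$, and is supported in $\interior(\theta C)$. Let $T$ be the Taylor polynomial of $v$ at $x$, and set
\[
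h_k(y)=(v-T)(x_k+y)+r_k^2\,\psi(y/r_k).
\]
Then, for an affine function $\ell_k$,
\begin{equation}\label{cell}
q_B(y)+h_k(y)=v(x_k+y)+r_k^2\,(\varepsilon q+\psi)(y/r_k)+\ell_k(y).
\end{equation}
In particular, $q_B+h_k$ is convex. The first term of $h_k$ is $o(r_k^2)$ uniformly on $\theta r_kC$. So, for large $k$, we have $h_k>0$ on $r_kC$ and $h_k<0$ on $\bd(\theta r_kC)$.

The translates of $\theta r_kC$ by the lattice $2\theta r_k\mathbb Z^n$ tile $\R^n$. Let $g_k$ be the periodic function that equals $h_k\vee0$ on the tile $\theta r_kC$, and put $w_k=q_B+g_k$. On this tile, $w_k=(q_B+h_k)\vee q_B$ is convex. A lattice translation changes $w_k$ by an affine function, so $w_k$ is convex on every tile. Near the boundaries of the tiles, $w_k=q_B$. Thus $w_k$ is locally convex, and hence convex.

Let $N_k$ be the number of tiles contained in $C$, so that $N_k(\theta r_k)^n\to1$. By invariance, $Z(w_k;\cdot)$ takes the same value on all lattice translates of $r_kC$. On $r_kC$ itself, $w_k$ is given by \eqref{cell}. Hence \eqref{packing} and \eqref{compare} give
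\[
Z(w_k;C)\ge N_k\,Z(w_k;r_kC)\ge N_k\,Z(v;Q_k).
\]
Since $g_k=O(r_k^2)$ uniformly, $w_k+\I_C\seq q_B+\I_C$. By (iv) and Lemma~\ref{quadratic},
\[
\limsup_{k\to\infty}\frac{Z(v;Q_k)}{V_n(Q_k)}\le\limsup_{k\to\infty}\frac{Z(w_k;C)}{N_kr_k^n\,V_n(C)}\le\theta^n\zeta(\det B).
\]
Now let $\varepsilon\to0$.
\end{proof}

When the Hessian is bounded, this estimate can be integrated.

\begin{lema}\label{upper}
Let $v\in\CF$ be such that $\lambda q-v$ is convex for some $\lambda>0$. Then $Z(v;Q)\le Z_\zeta(v;Q)$ for every cube $Q$.
\end{lema}

\begin{proof}
Dissect $Q$ into $k^n$ congruent cubes $Q'$, and let $f_k$ equal $Z(v;Q')/V_n(Q')$ on the interior of each $Q'$. Then $\int_Qf_k\dif x=Z(v;Q)$. By \eqref{compare}, $Z(v;Q')\le Z(\lambda q;Q')$, so $0\le f_k\le\zeta(\lambda^n)$. By Lemma~\ref{density}, $\limsup_kf_k\le\zeta(\det\D v)$ almost everywhere. Fatou's lemma, applied to $\zeta(\lambda^n)-f_k$, gives the claim.
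\end{proof}

To remove the bound on the Hessian, we pass to the functions \eqref{envelope}.

\begin{lema}\label{segments}
For $u\in\BL$ and $\lambda>0$, we have $Z(u)\le Z(u_\lambda)$.
\end{lema}

\begin{proof}
We first show that, for all $u,g\in\BL$,
\begin{equation}\label{onesegment}
Z(u)\le Z(u\ic g)\qquad\text{if the graph of $g$ is a segment.}
\end{equation}
Since $Z$ is invariant under translations of the epigraph, we may take this segment to be $[0,\xi]$ with $\xi\in\R^{n+1}$. For integers $j\ge0$, the set $E_j=\epi u+[0,j\xi]$ is the epigraph of $u\ic g\ic\cdots\ic g$, with $j$ copies of $g$. This function lies in $\BL$ by Lemma~\ref{boxes}(a). Let $a_j\ge0$ be the value of $Z$ on it. We have
\[
E_j\cup(E_1+j\xi)=E_{j+1},\qquad E_j\cap(E_1+j\xi)=E_0+j\xi .
\]
The second identity holds because, if $p-s\xi$ and $p-t\xi$ lie in the convex set $E_0$ and $s\le j\le t$, then so does $p-j\xi$. The valuation property gives $a_{j+1}+a_0=a_j+a_1$. Thus $a_0+j(a_1-a_0)=a_j\ge0$ for all $j$, which forces $a_1\ge a_0$. This is \eqref{onesegment}.

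Let $\phi_m$ be the piecewise affine interpolant of $\lambda s^2/2$ on a subdivision of $[-L/\lambda,L/\lambda]$ into $m$ equal intervals, extended by $\infty$ outside. It is convex, with slopes in $[-L,L]$. Up to a translation of its graph, it is the infimal convolution of its $m$ affine pieces. Placing these pieces on each of the coordinate axes, we see that $G_m(z)=\sum_{i=1}^n\phi_m(z_i)$ is an infimal convolution of $nm$ functions in $\BL$ whose graphs are segments. By Lemma~\ref{boxes}(a) and repeated use of \eqref{onesegment}, we get $u\ic G_m\in\BL$ and $Z(u)\le Z(u\ic G_m)$.

As $m\to\infty$, $G_m$ converges uniformly to $\lambda q$ on $(L/\lambda)C$. Hence $u\ic G_m\to u_\lambda$ uniformly on their common domain. So $u\ic G_m\seq u_\lambda$, and (iv) completes the proof.
\end{proof}

\begin{prop}\label{representation}
If $Z$ satisfies \eqref{standing}, then $Z=Z_\zeta$ for some $\zeta\in\conc$.
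\end{prop}

\begin{proof}
Take $\zeta$ from Lemma~\ref{quadratic}. Both valuations are simple, so it suffices to show that $Z(v;P)=Z_\zeta(v;P)$ for $v\in\CF$ and $n$-dimensional polytopes $P$. Choose a cube $Q\supset P$, and $L>0$ such that $u=v+\I_Q\in\BL$. The domain of $u_\lambda$ is again a cube, so Lemmas~\ref{segments}, \ref{boxes}(c) and~\ref{upper} give
\[
Z(u)\le Z(u_\lambda)\le Z_\zeta(u_\lambda).
\]
Let $\lambda\to\infty$. By Lemma~\ref{boxes}(b) and the $\tau$-upper semicontinuity of $Z_\zeta$ (Proposition~\ref{sufficiency}), we obtain $Z(v;Q)\le Z_\zeta(v;Q)$.

Now take a dissection of $Q$ that has $P$ as one of its pieces. By Lemma~\ref{lower}, $Z(v;\cdot)-Z_\zeta(v;\cdot)$ is non-negative on each piece. Its sum over the pieces is at most $0$, so it vanishes on $P$.
\end{proof}

We now drop the assumption \eqref{standing} and reduce the general case to it.

\begin{lema}\label{simple}
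If $Z$ is admissible and $Z(\I_{\{0\}})=0$, then $Z$ is simple.
\end{lema}

\begin{proof}
We show by induction on $d<n$ that $Z(u)=0$ whenever $P=\dom u$ has dimension $d$. For $d=0$ this follows from invariance. For $d\ge1$, the induction hypothesis allows us to use Lemma~\ref{monotone}.

Since $d<n$, any two $d$-simplices are related by an affine map of determinant one. Each $d$-simplex $S$ can be cut into two $d$-simplices, so $Z(\I_S)=2Z(\I_S)$ and $Z(\I_S)=0$. Triangulating $P$ gives $Z(\I_P)=0$. By Lemma~\ref{monotone}(b), $Z(u)=Z(\I_P+u)\ge0$.

For the reverse inequality, we may assume that $u(0)=\min u=0$. Then $P$ lies in a linear hyperplane $H$. Let $\varphi_k\in\SL_n(\R)$ be multiplication by $k$ on $H$ and by $k^{1-n}$ on $H^\perp$. Then $(u\circ\varphi_k)(x)=u(kx)$ for all $x$, and this sequence increases to $\I_{\{0\}}$. The domains have empty interior, so $u\circ\varphi_k\seq\I_{\{0\}}$. As $Z(u\circ\varphi_k)=Z(u)$, we get $Z(u)\le Z(\I_{\{0\}})=0$.
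\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{sufficiency}, every functional \eqref{formula} is admissible. Conversely, let $Z$ be admissible, and put $c_0=Z(\I_{\{0\}})$. By Lemma~\ref{simple}, $Z_0=Z-c_0$ is simple.

Two $n$-simplices of equal volume are related by an affine map of determinant one. So $Z_0(\I_S)=\gamma(V_n(S))$ for all $n$-simplices $S$, with some $\gamma:(0,\infty)\to\R$. Cutting a simplex into two simplices shows that $\gamma(s+t)=\gamma(s)+\gamma(t)$. Applying (iv) to dilates of a simplex shows that $\gamma$ is upper semicontinuous. A measurable additive function is linear, so $\gamma(t)=c_1t$ for some $c_1\in\R$. By triangulation, $Z_0(\I_P)=c_1V_n(P)$ for every polytope $P$.

By Proposition~\ref{sufficiency}, $u\mapsto-c_1V_n(\dom u)$ is admissible. Hence $u\mapsto Z(u)-c_0-c_1V_n(\dom u)$ satisfies \eqref{standing}, and Proposition~\ref{representation} gives \eqref{formula}.
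\end{proof}

\appendix
\section{Appendix}\label{appendix}

This appendix proves the converse direction of Theorem~\ref{main} and does not depend on Section~\ref{proof}. As in \cite{Ludwig01,TW00,BL}, semicontinuity is deduced from concavity and the weak continuity of the underlying measures.

\begin{prop}\label{sufficiency}
For $c_0,c_1\in\R$ and $\zeta\in\conc$, the functional \eqref{formula} is finite and has properties \textup{(i)--(iv)}.
\end{prop}

\begin{proof}
\emph{Finiteness.} Let $M>0$, let $E$ have finite volume, and let $g\ge0$ satisfy $\int_Eg\dif x\le M$. By Jensen's inequality,
\begin{equation}\label{jensen}
\int_E\zeta(g)\dif x\le\omega(V_n(E)),\qquad\text{where }\ \omega(s)=s\,\zeta(M/s),\quad\omega(0)=0 .
\end{equation}
The function $\omega$ is continuous on $[0,\infty)$ because $\zeta(t)/t\to0$. If $u$ is $L$-Lipschitz on the interior of its domain, then $\MA(u;\cdot)$ has total mass at most $(2L)^n$ there. By Theorem~\ref{MA} and \eqref{jensen}, $Z_\zeta(u)$ is finite.

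\emph{Invariance and the valuation property.} Properties (ii) and (iii) are immediate. Let $F_u=c_1+\zeta(\det\D u)$ on $\dom u$, and $F_u=0$ elsewhere. If $u$ and $w$ are twice differentiable at a density point of $\{u=w\}$, then their Taylor polynomials there coincide. Hence $F_u=F_w$ almost everywhere on $\{u=w\}$. Applying this on $\{u\le w\}$ and on $\{u>w\}$ gives $F_{u\wedge w}+F_{u\vee w}=F_u+F_w$ almost everywhere. Integration yields (i).

\emph{Convergence of domains.} Let $u_k\seq u$, and put $P_k=\dom u_k$ and $P=\dom u$. By epi-convergence, each $x\in P$ is a limit of points $x_k\in P_k$ with $u_k(x_k)\to u(x)$. To prove (iv), we may pass to subsequences and assume that either all $P_k$ or none of them are lower-dimensional. In the first case $P$ is lower-dimensional too, since affine independence is an open condition. Then \eqref{formula} equals $c_0$ on $u$ and on all $u_k$.

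In the second case, let $L>0$ be a common Lipschitz constant for the $u_k$ on $P_k$ and for $u$ on $\interior P$. Suppose that points $y_k\in P_k$ converge to $y$ along a subsequence. With $x_k$ as above, $u_k(y_k)\le u_k(x_k)+L\|y_k-x_k\|$ is bounded above along this subsequence, so $y\in P$. Together with the approximation of the points of $P$, this means that $P_k\to P$ in the Hausdorff metric \cite[Theorem~1.8.8]{Schneider}. Hence $V_n(P_k)\to V_n(P)$.

\emph{Semicontinuity of $Z_\zeta$.} Still in the second case, consider the closed cubes $Q$ of the grid $m^{-1}\mathbb Z^n$ that lie in $\interior P$, and let $U_m$ be their union, which may be empty. Let $g_m=\MA(u;Q)/V_n(Q)$ on the interior of each such $Q$, and $g_m=0$ elsewhere. A point lies in at most $2^n$ of these cubes, so $\int g_m\dif x\le M:=(4L)^n$.

For fixed $m$, the functions $u_k$ converge uniformly to $u$ on a convex neighborhood of $U_m$. By Jensen's inequality and Theorem~\ref{MA}, each of the cubes satisfies
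\[
\limsup_{k\to\infty}\int_Q\zeta(\det\D u_k)\dif x\le\limsup_{k\to\infty}V_n(Q)\,\zeta\Bigl(\frac{\MA(u_k;Q)}{V_n(Q)}\Bigr)\le\int_Q\zeta(g_m)\dif x .
\]
Summing over $Q$ and using \eqref{jensen} on $P_k\setminus U_m$, we obtain
\[
\limsup_{k\to\infty}Z_\zeta(u_k)\le\int_P\zeta(g_m)\dif x+\omega\bigl(V_n(P\setminus U_m)\bigr).
\]
As $m\to\infty$, the last term tends to $0$. By Theorem~\ref{MA} and Lebesgue's differentiation theorem for measures, $g_m\to\det\D u$ almost everywhere on $P$. The functions $\zeta(g_m)$ are uniformly integrable by \eqref{jensen}, so the integral tends to $Z_\zeta(u)$. This proves (iv).
\end{proof}

\end{document}
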